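# A ramp-function proof of the time-and-band limiting theorem for matrix orthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grünbaum, Pacharoni and Zurrián constructed a symmetric second order differential operator $T$ that commutes with time-and-band limiting for matrix orthogonal polynomials. We prove their theorem from the product rule, dominated convergence and a degree count. The operator $T$ is the member $h=x-\Omega$ of a family $T_h$ of visibly symmetric operators, and its truncation at $\Omega$ is the limiting member $h=\min(x-\Omega,0)$. The proof needs no differential equations for the weight, no boundary terms and no recurrence relation.

## 1. The theorem

Let $W$ be an $R\times R$ matrix weight with finite moments on an interval $(a,b)$, bounded or not. For matrix functions put
$$\langle f,g\rangle=\int_a^b fWg^*\,dx,$$
and let $Q_0,Q_1,\dots$ be the orthonormal matrix polynomials. As in [GPZ], operators act on the right, so $f(AB)=(fA)B$. A function used as an operator means right multiplication by that function. An operator $A$ is *symmetric* on a space of functions if $\langle fA,g\rangle=\langle f,gA\rangle$ for all $f,g$ in that space.

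Fix an integer $N\ge0$ and a point $\Omega\in(a,b)$. Let $\chi_\Omega$ be the indicator function of $(a,\Omega)$, and put $\langle f,g\rangle_\Omega=\langle f\chi_\Omega,g\rangle$. Let
$$f\chi_N=\sum_{n=0}^N\langle f,Q_n\rangle Q_n$$
be the orthogonal projection onto the space $\mathcal P_N$ of matrix polynomials of degree at most $N$. The time-and-band limiting operators are $\chi_\Omega\chi_N\chi_\Omega$ and $\chi_N\chi_\Omega\chi_N$. In [GPZ] they are written $EE^*$ and $\mathcal FE^*E\mathcal F^{-1}$.

**Domains.** In [GPZ] symmetry is applied to all "smooth enough" functions in $L^2(W)$. We need it only on the space $\mathcal A$ of restrictions to $(a,b)$ of smooth matrix functions on $\mathbb R$ whose derivatives of every order have at most polynomial growth. The appendix checks that this asks no more than the other formulations of symmetry in [GPZ]. Since $\chi_\Omega$ creates jumps, we state the conclusion on the larger space
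$$\mathcal E=\mathcal A\chi_\Omega+\mathcal A(1-\chi_\Omega).$$
Both projections preserve $\mathcal E$. Differential operators act on it separately on each side of $\Omega$.

**Hypotheses.** Let
$$fD=f''F_2+f'F_1+fF_0$$
be symmetric on $\mathcal A$, where $F_j$ is a matrix polynomial of degree at most $j$. Let $F_{jj}$ be the coefficient of $x^j$ in $F_j$, and put
$$\Lambda_n=n(n-1)F_{22}+nF_{11}+F_0 .$$
This is the coefficient of $x^n$ in $(x^nI)D$, and it is the eigenvalue $\Lambda_n$ of [GPZ]. Assume, as in [GPZ], that for some constant matrix $M$,
$$V(x):=M-x(\Lambda_{N+1}+\Lambda_N)\qquad\text{satisfies}\qquad VW=WV^*. \tag{H}$$

**Theorem** ([GPZ, Theorem 3.7 and Propositions 3.1, 3.2, 3.6]). *On $\mathcal E$, the operator*
$$T=xD+Dx-2\Omega D+V$$
*is symmetric for both $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_\Omega$, and it commutes with each of $\chi_\Omega$ and $\chi_N$. Hence it commutes with $\chi_\Omega\chi_N\chi_\Omega$ and with $\chi_N\chi_\Omega\chi_N$.*

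## 2. Earlier proofs, and what is new

Commuting operators of this kind go back to Slepian, Landau and Pollak (see [SP]), and for the classical orthogonal polynomials to Grünbaum [G]. The anticommutator form of $T$, and the plan of commuting with each projection separately, are due to Perline [P]. They were developed by Grünbaum, Vinet and Zhedanov [GVZ].

The only proof of the full matrix theorem that I know is the original one. It has two halves.

1. **The cut at $\Omega$.** The authors quote from [DG, GPT] a characterization of symmetric operators by three matrix equations for $W$ and two boundary conditions. They apply it to $D$ and $T$ on $(a,b)$, check the boundary conditions for $T$ at $\Omega$, and apply the converse on $(a,\Omega)$.
2. **The cut at $N$.** They show that $T$ is block tridiagonal in the basis $Q_n$. They compute its off-diagonal blocks from the three-term recurrence and the eigenvalue equation, and then compare two reindexed sums.

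For scalar weights a shorter second half is known: it suffices that the symmetric operator preserve $\mathcal P_N$. Recent accounts are by Castro and Grünbaum [CG, §2.3] and Tertuliano da Silva [TdS, Proposition 2.1 and Corollary 2.2]. The latter treats the cut at $\Omega$ by a Pearson equation and integration by parts. Casper, Grünbaum, Yakimov and Zurrián [CGYZ] prove a different matrix theorem, for Darboux transformations, using Fourier algebras and boundary forms (bilinear concomitants).

**What is new** is Step 1 below, which replaces the first half by one operator identity and a limit. The characterization from [DG, GPT] is not needed in either direction, and $W$ is never differentiated or evaluated at a point. Combining [GPZ] with the scalar shortcut would still leave that whole half in place.

Steps 2 and 3 carry the known invariant-subspace argument over to matrices, and I claim no novelty for their idea. Using a double commutator to isolate the leading coefficient of a second order operator is familiar from the IMS localization formula [CFKS, §3.1].

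## 3. Proof

### Step 1. Symmetry on both intervals

Write $[A,B]=AB-BA$. For a real scalar function $h$ with $hI\in\mathcal A$, define
$$T_h=hD+Dh+h'V-\tfrac12\,[x,[h',D]]. \tag{1}$$
For $h=x-\Omega$ the commutator vanishes, so $T_{x-\Omega}=T$.

The operators $x$, $h$, $h'$, $D$ and $h'V$ preserve $\mathcal A$ and are symmetric on it, the last by (H). Moving a product of symmetric operators across the inner product reverses the order of its factors. This reversal fixes both $hD+Dh$ and
$$[x,[h',D]]=xh'D-xDh'-h'Dx+Dh'x .$$
Hence **every $T_h$ is symmetric on $\mathcal A$.**

For a scalar function $u$, the product rule gives
$$f[u,D]=(uf)D-u\,(fD)=u'\,(2f'F_2+fF_1)+u''fF_2 .$$
Applying this to $xf$ and subtracting $x$ times the same formula gives $f[x,[u,D]]=2u'fF_2$. So the double commutator in (1) cancels exactly the term $h''F_2$ of $hD+Dh$, and
$$fT_h=2h\,(fD)+h'\,(2f'F_2+fF_1+fV). \tag{2}$$

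Only $h$ and $h'$ appear in (2), so we can let $h$ tend to the ramp $(x-\Omega)\chi_\Omega$, whose slope is $\chi_\Omega$. Choose a smooth $\varphi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$, and put
$$h_k(x)=\int_\Omega^x\varphi\big(k(t-\Omega)\big)\,dt .$$
As $k\to\infty$ we have, at every point of $(a,b)$,
$$h_k'\to\chi_\Omega,\qquad h_k\to(x-\Omega)\chi_\Omega,\qquad |h_k'|\le1,\qquad |h_k|\le|x-\Omega| .$$
By (2), for each $f\in\mathcal A$ we get $fT_{h_k}\to(fT)\chi_\Omega$ pointwise, with a polynomial bound independent of $k$. Since $W$ has finite moments, dominated convergence turns $\langle fT_{h_k},g\rangle=\langle f,gT_{h_k}\rangle$ into
$$\langle fT,g\rangle_\Omega=\langle f,gT\rangle_\Omega\qquad(f,g\in\mathcal A). \tag{3}$$

Subtracting (3) from $\langle fT,g\rangle=\langle f,gT\rangle$ gives the same identity for the integral over $[\Omega,b)$. On each of these two intervals, an element of $\mathcal E$ agrees with an element of $\mathcal A$. Thus $T$ is symmetric on $\mathcal E$ for both forms.

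### Step 2. $T$ preserves $\mathcal P_N$

For a constant matrix $C$, the definitions of $T$ and $\Lambda_n$ give
$$(Cx^n)T=C\,(\Lambda_{n+1}+\Lambda_n-\Lambda_{N+1}-\Lambda_N)\,x^{n+1}+(\text{terms of degree}\le n). \tag{4}$$
This lies in $\mathcal P_N$ for $n<N$. It also does for $n=N$, because the displayed coefficient is then zero.

### Step 3. Commutation

Let $f\in\mathcal E$ and $p\in\mathcal P_N$. Since $T$ is symmetric and $pT\in\mathcal P_N$,
$$\langle (f\chi_N)T,p\rangle=\langle f\chi_N,pT\rangle=\langle f,pT\rangle=\langle fT,p\rangle .$$
As $(f\chi_N)T$ lies in $\mathcal P_N$, it is the orthogonal projection of $fT$ onto $\mathcal P_N$. That is, $(f\chi_N)T=(fT)\chi_N$.

Finally, $(f\chi_\Omega)T=(fT)\chi_\Omega$ holds on each side of $\Omega$, since $\chi_\Omega$ is constant there. No contribution at $\Omega$ is being ignored: Step 1 gives $\langle f\chi_\Omega,gT\rangle=\langle (fT)\chi_\Omega,g\rangle$ for all $g\in\mathcal A$, which is the same identity in the weak sense used in [GPZ].

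Both projections preserve $\mathcal E$, so $T$ commutes with all their products. ∎

## 4. Remarks

**The tridiagonal matrix.** The remaining statements of [GPZ, §3] follow directly. Put $L_{mn}=\langle Q_mT,Q_n\rangle$. Symmetry gives $L_{nm}=L_{mn}^*$, and (4) gives $L_{mn}=0$ for $n>m+1$. So $L$ is Hermitian and block tridiagonal. If $S_n$ is the leading coefficient of $Q_n$, then (4) also gives
$$L_{n,n+1}=S_n(\Lambda_{n+1}+\Lambda_n-\Lambda_{N+1}-\Lambda_N)S_{n+1}^{-1},$$
so $L$ splits after index $N$. Its upper block commutes with $(\langle Q_m,Q_n\rangle_\Omega)_{0\le m,n\le N}$, which is the matrix of $\chi_N\chi_\Omega\chi_N$ on $\mathcal P_N$.

**Measures.** The proof uses no regularity of $W$. It holds unchanged when $W\,dx$ is replaced by a positive matrix measure that has finite moments and orthonormal polynomials, even one with an atom at $\Omega$.

**Bounded intervals.** If $(a,b)$ is bounded, symmetry of $D$ on polynomials already implies symmetry on $\mathcal A$, for any weight. Indeed, by the Weierstrass theorem every $f\in\mathcal A$ is a $C^2$ limit of polynomials on $[a,b]$.

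## Appendix. The meaning of "symmetric"

Nothing here is used in Section 3. Besides applying symmetry to smooth functions, [GPZ] describes it as symmetry on "an appropriate dense set", and quotes its equivalence with the equations
$$
\begin{aligned}
F_2W&=WF_2^*,\\
2(F_2W)'-F_1W&=WF_1^*,\\
(F_2W)''-(F_1W)'+F_0W&=WF_0^*,
\end{aligned}\tag{5}
$$
together with the boundary conditions
$$F_2W\to0,\qquad F_1W-WF_1^*\to0\qquad\text{at }a\text{ and }b. \tag{6}$$
We record the routine check that these formulations imply ours. Here $W$ is $C^2$ and positive definite on $(a,b)$, the usual setting for (5).

**(i) Conditions (5) and (6) imply symmetry on $\mathcal A$.** For $f,g\in\mathcal A$ put
$$\beta=f'F_2Wg^*-fF_2W(g')^*+\tfrac12f(F_1W-WF_1^*)g^* .$$
By (5), $\beta'=(fD)Wg^*-fW(gD)^*$. At a finite endpoint $\beta\to0$ by (6). At an infinite endpoint $\beta\to0$ automatically, because $\beta$ and $\beta'$ are both integrable. So $\int_a^b\beta'\,dx=0$.

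**(ii) Symmetry on polynomials implies symmetry on $\mathcal A$, if polynomials are dense in $L^2(W)$.** By the last remark of Section 4, we may assume the interval is unbounded. Use the scalar product $\operatorname{tr}\langle\cdot,\cdot\rangle$.

The restriction $D_0$ of $D$ to polynomials is symmetric and preserves each $\mathcal P_n$. It therefore has a complete orthonormal system of eigenvectors, so its adjoint $D_0^*$ is self-adjoint. On $C_c^\infty(a,b)$ this adjoint is the formal adjoint $D^\dagger$, given by
$$(gD^\dagger)W=(gWF_2^*)''-(gWF_1^*)'+gWF_0^* .$$
Thus $\operatorname{tr}\langle fD,g\rangle=\operatorname{tr}\langle f,gD^\dagger\rangle=\operatorname{tr}\langle fD^\dagger,g\rangle$ for $f,g\in C_c^\infty(a,b)$. Hence $D=D^\dagger$, and comparing coefficients gives (5).

For polynomials $f,g$ we have $\int_a^b\beta'\,dx=0$, and $\beta$ vanishes at an infinite endpoint. So it vanishes at the other endpoint too. Taking $(f,g)=(I,I)$ and then $(xI,I)$ gives (6) at any finite endpoint, which is all that (i) needs.
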